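\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Dc}{\mathbb D}
\newcommand{\G}{\mathrm G}
\newcommand{\Wv}{\mathrm W}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Og}{\mathrm O}
\newcommand{\Ug}{\mathrm U}
\newcommand{\g}{\mathfrak g}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Ps}{\mathcal P}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}

\title[The dilation limit of an intertwining distribution]
{The dilation limit of an intertwining distribution\\
for dual pairs with one member compact:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

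\begin{abstract}
Consider an irreducible dual pair $(\G,\G')$ in $\Sp(\Wv)$ whose member
$\G$ is compact, and an irreducible constituent $\Pi$ of the Weil
representation restricted to $\wt\G$. McKee, Pasquale and Przebinda showed
that the weighted dilations of the intertwining distribution
$T(\check\Theta_\Pi)$ converge to a non-zero multiple of a nilpotent
orbital integral. We give a short proof, the same for all such pairs, which
needs no explicit formula for $T(\check\Theta_\Pi)$. After convolution with
a Gaussian this distribution is, up to sign, a non-negative function, and
the limit is read off from the growth of a Hilbert series.
\end{abstract}

\maketitle
\tableofcontents

\section{\textbf{Introduction}}

Throughout, $(\G,\G')$ is an irreducible reductive dual pair whose first
member is compact. We describe it by matrices over
$\Dc=\R$, $\C$ or $\mathbb H$. The group $\G$ consists of the isometries of
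the form $\overline v_1^{\,t}v_2$ on $\Dc^d$, and $\G'$ of the isometries of a
non-degenerate skew-hermitian form $\overline v_1^{\,t}Fv_2$ on $\Dc^{d'}$.
This gives the three families
\[
(\Og_d,\Sp_{2l}(\R)),\qquad (\Ug_d,\Ug_{p,q}),\qquad (\Sp_d,\Og^*_{2l}).
\]
The pair acts on $\Wv=M_{d',d}(\Dc)$ by $w\mapsto g'wg^{-1}$. With
$w^*=\overline w^tF$, this action preserves the symplectic form
$\langle w',w\rangle=\tr_{\Dc/\R}(w^*w')$, and the moment maps
\[
\tau(w)=w^*w\in\g,\qquad \tau'(w)=ww^*\in\g'
\]
are equivariant. Write $\dim_\R\Wv=2n$, and let $m$ be the smaller of $d$
and the Witt index of $F$. For $0\le k\le m$, let $\Oo_k$ be the set of
those $w\in\Wv$ whose range is isotropic of dimension $k$, and put
\[
\Oo_k'=\tau'(\Oo_k),\qquad \kappa_k=\dim\Oo'_k,\qquad \kappa=\kappa_m .
\]
The next two lemmas are versions of \cite[Lemmas 1.1 and 1.2]{MPP}. We prove
them in Appendix~\ref{app}.

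\begin{lemma}\label{orbits}
\begin{enumerate}
\item[(a)] $\tau^{-1}(0)=\Oo_0\sqcup\dots\sqcup\Oo_m$, and each $\Oo_k$ is a
locally closed $\G\G'$-orbit.
\item[(b)] The map $\tau'$ is proper, and its non-empty fibers are the
$\G$-orbits.
\item[(c)] $\kappa_0<\kappa_1<\dots<\kappa_m$.
\end{enumerate}
\end{lemma}

By an orbital integral $\mu_{\Oo_k}$ we mean a non-zero, positive,
$\G\G'$-invariant Radon measure on $\Oo_k$, viewed as a measure on $\Wv$. As
on any homogeneous space, two such measures are proportional.

\begin{lemma}\label{homogeneous}
Any orbital integral $\mu_{\Oo_k}$ satisfies
$\mu_{\Oo_k}(sE)=s^{\kappa_k}\mu_{\Oo_k}(E)$ for all $s>0$ and all Borel sets
$E$.
\end{lemma}

Let $M_t(w)=tw$. A distribution $u$ has degree $a$ if $M_t^*u=t^au$ for all
$t>0$. In these terms Lemma~\ref{homogeneous} says that
$\deg\mu_{\Oo_m}=\kappa-2n$. That $\mu_{\Oo_m}$ exists and is tempered will
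come out of the proof of the theorem below.

Let $\omega$ be the Weil representation of the metaplectic group
$\wt\Sp(\Wv)$, and let $T:\wt\Sp(\Wv)\to\Ss'(\Wv)$ be the embedding of
\cite[Definition 4.23]{AP}, recalled in section~\ref{sec:positive}. A tilde
marks preimages in $\wt\Sp(\Wv)$, and $dg$ is the Haar measure on $\G$ of mass
one. Our purpose is to give a new proof of the main result of \cite{MPP}.

\begin{thm}[McKee, Pasquale and Przebinda]\label{main}
Let $\Pi$ be an irreducible representation of $\wt\G$ occurring in
$\omega|_{\wt\G}$, with character $\Theta_\Pi$, and let
\[
T(\check\Theta_\Pi)=\int_\G\Theta_\Pi(\tilde g^{-1})\,T(\tilde g)\,dg .
\]
There is a constant $C\neq0$ such that
\[
t^{\deg\mu_{\Oo_m}}M_{t^{-1}}^*T(\check\Theta_\Pi)
\underset{t\to0+}{\longrightarrow}C\mu_{\Oo_m}
\qquad\text{in }\Ss'(\Wv).
\]
\end{thm}

\begin{remark}
The value of $C$ is given in \eqref{constant}. The wave front set of the
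representation $\Pi'$ dual to $\Pi$ is deduced from Theorem~\ref{main} in
\cite[section 6]{MPP}. That deduction does not depend on how the theorem is
proved, and we do not repeat it.
\end{remark}

On an open dense subset of $\Wv$ the limit goes back to
\cite[Theorem 6.12]{P93}. The limit on all of $\Wv$ appears in \cite{MPP14},
with some representations of the even orthogonal groups excluded, and in full
generality in \cite{MPP}. The proof in \cite{MPP} starts from the explicit
formulas of \cite{MPP25}. It then uses a slice through a nilpotent element,
Harish-Chandra's regularity theorem, branching laws, and a separate analysis
of the second component of $\Og_d$.

None of these is used here. We smooth $T(\check\Theta_\Pi)$ to a function of
constant sign, so that limit points of its dilations are measures. A limit
point turns out to be invariant, to be carried by $\tau^{-1}(0)$, and to have
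the homogeneity of $\mu_{\Oo_m}$. These three properties identify it. Apart
from standard facts on the Weil representation and on dimension, we quote
only the classical theorems of Hilbert, Hilbert--Serre and Kempf--Ness, which
are stated in section~\ref{sec:gauss}.

The individual ideas are not new. Gaussian smoothing as a source of positive
limit measures is the method of Husimi functions \cite{LP}. Decay away from
the zero fiber of a moment map, obtained from the complexified group, is an
idea of Guillemin and Sternberg \cite{GS}; see \cite{Pa} for isotypic Szeg\H{o}
kernels. Lemma~\ref{tauber} is an elementary Tauberian statement of the kind
studied by Drozhzhinov and Zav'yalov and in \cite{PV14}.
Lemma~\ref{hilbert} amounts to the known value of the Gelfand--Kirillov
dimension of $\Pi'$ \cite{P91,NOT,EW}, a notion that \cite{MPP} chooses to
avoid; we include its short proof. Related asymptotics for isotypic traces and
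for multiplicities are in \cite{CR} and \cite{Ve}.

Sections \ref{sec:positive} and \ref{sec:gauss} study the smoothed
distribution, section~\ref{sec:dilations} removes the smoothing, and
section~\ref{sec:proof} proves Theorem~\ref{main}. We write
$f=T(\check\Theta_\Pi)$ from now on.

\section{\textbf{A positive function on the symplectic space}}
\label{sec:positive}

\subsection{\textbf{The Fock model}}
The standard facts in this subsection can be found in
\cite[Chapters 1, 2 and 4]{Fo}. Since $\G$ is compact, we may identify $\Wv$
with $\C^n$ so that $\G\subseteq\Ug_n$ and
$\langle w,w'\rangle=-\operatorname{Im}(w|w')$. Here $(\cdot|\cdot)$ is the
usual hermitian product, linear in the first variable, with norm $|\cdot|$.
We realize $\omega$ on the Hilbert space of entire functions $u$ with
$\|u\|^2=\int|u(z)|^2e^{-\pi|z|^2}dz<\infty$. The operators
\[
\rho(w)u(z)=e^{\pi(z|w)-\frac\pi2|w|^2}u(z-w)\qquad(w\in\Wv)
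\]
are unitary, act irreducibly, and satisfy
\begin{equation}\label{heisenberg}
\rho(w)\rho(w')=e^{\pi i\langle w,w'\rangle}\rho(w+w'),\qquad
\omega(\tilde s)\rho(w)\omega(\tilde s)^{-1}=\rho(sw)
\quad(\tilde s\in\wt\Sp(\Wv)).
\end{equation}
The unit vectors $e_z=\rho(z)1$ are smooth and have the reproducing property
\begin{equation}\label{reproducing}
(u,e_z)=e^{-\frac\pi2|z|^2}u(z).
\end{equation}

For smooth vectors $u,v$, the function $c_{u,v}(w)=(\rho(w)u,v)$ belongs to
$\Ss(\Wv)$. Each bounded operator $A$ determines a unique $a\in\Ss'(\Wv)$ such
that $(Au,v)=a(c_{u,v})$ for all such $u,v$. We call $a$ the \emph{symbol} of
$A$. The only property of $T$ we need is that $T(\tilde s)$ is the symbol of
$\omega(\tilde s)$. This is the formula by which $T$ defines $\omega$ in
\cite[Theorem 4.27]{AP}. By the orthogonality relations,
\begin{equation}\label{symbol}
f\ \text{ is the symbol of }\ P/\dim\Pi,
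\end{equation}
where $P$ is the orthogonal projection onto the $\Pi$-isotypic component.

The groups $\wt\G$ and $\wt\G'$ commute, because their commutators lie in the
kernel of the covering and $\G'$ is connected. So $P$ commutes with
$\omega(\wt\G)$ and $\omega(\wt\G')$. By \eqref{heisenberg}, conjugating an
operator by $\omega(\tilde s)$ moves its symbol by $s$. Hence
\begin{equation}\label{invariance}
f\ \text{ is $\G\G'$-invariant.}
\end{equation}

For $g\in\G$ put $\lambda(g)u=u\circ g^{-1}$. Then
$\lambda(g)\rho(w)\lambda(g)^{-1}=\rho(gw)$, so Schur's lemma gives
$\omega(\tilde g)=\xi(\tilde g)\lambda(g)$ for a unitary character $\xi$ of
$\wt\G$. Thus $\sigma=\Pi\otimes\xi^{-1}$ is a representation of $\G$. Let
$\Ps$ be the ring of holomorphic polynomials on $\Wv$, and
$\Ps_\sigma\ne0$ its $\sigma$-isotypic component. The range of $P$ is the
closure of $\Ps_\sigma$, and it has an orthonormal basis $(p_i)$ made of
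homogeneous polynomials. The central element $-1\in\G$ acts in $\sigma$ by a
sign $\epsilon$.

\subsection{\textbf{Smoothing by a Gaussian}}
Let $\gamma(w)=2^{-n}e^{-\frac\pi2|w|^2}$, which has integral one, and set
\[
h=\epsilon\, f*\gamma .
\]

\begin{lemma}\label{husimi}
The function $h$ is non-negative. More precisely,
\[
h(2z)=\frac{\|Pe_z\|^2}{2^n\dim\Pi}
=\frac{e^{-\pi|z|^2}}{2^n\dim\Pi}\sum_i|p_i(z)|^2\qquad(z\in\Wv).
\]
\end{lemma}

\begin{proof}
By \eqref{heisenberg}, $\rho(-z)\rho(w)\rho(-z)=\rho(w-2z)$. Therefore
\[
c_{e_{-z},e_z}(w)=(\rho(w-2z)1,1)=2^n\gamma(2z-w).
\]
So \eqref{symbol} gives $2^n(f*\gamma)(2z)=(Pe_{-z},e_z)/\dim\Pi$. Since
$e_{-z}=\lambda(-1)e_z$, we have $Pe_{-z}=\epsilon Pe_z$. This proves the first
equality, and the second follows from \eqref{reproducing}.
\end{proof}

An element $x\in\g$ acts on $\Wv=\C^n$ by the skew-hermitian operator
$x(w)=-wx$. Thus
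$(x(w)|w)=-i\langle x(w),w\rangle=i\tr_{\Dc/\R}(\tau(w)x)$. The trace form is
definite on $\g$, so
\begin{equation}\label{zerofiber}
\tau^{-1}(0)=\{w\in\Wv;\ (x(w)|w)=0\text{ for all }x\in\g\}.
\end{equation}

\begin{lemma}\label{decay}
If $\tau(w_0)\ne0$, there are constants $c,\delta>0$ such that
$h(w/t)\le c\,e^{-\delta/t^2}$ for all $t>0$ and all $w$ in a neighborhood of
$w_0$.
\end{lemma}

\begin{proof}
Choose $x\in\g$ with $(x(w_0)|w_0)\ne0$, and regard $x$ as an operator on
$\C^n$. The derivative of $s\mapsto|e^{isx}w_0|^2$ at $0$ is
$2i(x(w_0)|w_0)\neq0$. Hence for a suitable real $s$ the operator $a=e^{isx}$
satisfies $|aw_0|<|w_0|$.

On polynomials, the map $u\mapsto u\circ a^{-1}$ equals $e^{is\,d\lambda(x)}$.
Since $\Ps_\sigma$ is an orthogonal sum of copies of $\sigma$, this map
preserves $\Ps_\sigma$ and has there the finite norm
$c_1=\|e^{is\,d\sigma(x)}\|$. By \eqref{reproducing},
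\[
|u(z)|=|(u\circ a^{-1})(az)|\le c_1\|u\|\,e^{\frac\pi2|az|^2}
\qquad(u\in\Ps_\sigma,\ z\in\Wv).
\]
Taking the supremum over unit vectors $u$ gives
$\|Pe_z\|^2\le c_1^2e^{-\pi(|z|^2-|az|^2)}$. Now put $z=w/2t$ and apply
Lemma~\ref{husimi}.
\end{proof}

\section{\textbf{A Gaussian integral and the ring of invariants}}
\label{sec:gauss}

Let $R=\Ps^\G$. We use the following three theorems. The first and the third
hold for every compact subgroup $\G\subseteq\Ug_n$, connected or not.

\smallskip
\noindent\emph{Hilbert} \cite[\S3]{PV}. The algebra $R$ is generated by
finitely many homogeneous elements $q_1,\dots,q_N$, and each isotypic
component of $\Ps$ is a finitely generated $R$-module.

\smallskip
\noindent\emph{Hilbert--Serre} \cite[\S4.4]{BH}. If $M=\bigoplus_{j\geq0} M_j$
is a non-zero finitely generated graded $R$-module of Krull dimension $D$, then
$\sum_j(\dim M_j)r^j=Q(r)/\prod_{i=1}^D(1-r^{a_i})$, with positive integers
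$a_i$ and a polynomial $Q$ such that $Q(1)>0$.

\smallskip
\noindent\emph{Kempf--Ness} \cite{KN,Sch}. The image $X$ of
$q=(q_1,\dots,q_N):\C^n\to\C^N$ is an affine variety with coordinate ring $R$.
Each non-empty fiber of $q$ meets the set on the right of \eqref{zerofiber} in
exactly one $\G$-orbit.

\smallskip
Let $b_j$ be the multiplicity of $\sigma$ in the homogeneous polynomials of
degree $j$, and let $H(r)=\sum_jb_jr^j$ for $0\le r<1$.

\begin{lemma}\label{hilbert}
The limit $b=\lim_{r\to1-}(1-r)^{\kappa/2}H(r)$ exists, and $0<b<\infty$.
\end{lemma}

\begin{proof}
The $R$-module $\Ps_\sigma$ is non-zero and finitely generated. Its annihilator
is zero because $\Ps$ is a domain, so its Krull dimension is $\dim_\C X$. By
the Hilbert--Serre theorem it suffices to show that $\dim_\R X=\kappa$.

By Lemma~\ref{orbits}(b) and the Kempf--Ness theorem, the polynomial maps
$\tau'$ and $q$ have the same fibers on $\tau^{-1}(0)$, namely the $\G$-orbits,
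and $q(\tau^{-1}(0))=X$. Hence $\tau'(w)\mapsto q(w)$ is a semialgebraic
bijection from $\Oo'_0\cup\dots\cup\Oo'_m$ onto $X$. Such a bijection
preserves dimension \cite[\S2.8]{BCR}, and the union has dimension $\kappa$ by
Lemma~\ref{orbits}(c).
\end{proof}

\begin{proposition}\label{gauss}
For $s>0$ the integral $I(s)=\int_\Wv h(w)e^{-\pi s|w|^2}dw$ is finite, and
\[
\lim_{s\to0+}s^{\kappa/2}I(s)=c_0,\qquad\text{where }c_0=2^{n-\kappa}b>0 .
\]
\end{proposition}

\begin{proof}
If $p_i$ has degree $j$, then by homogeneity
$\int|p_i(z)|^2e^{-\pi(1+4s)|z|^2}dz=(1+4s)^{-n-j}$. There are $b_j\dim\Pi$
basis vectors of degree $j$. Substituting $w=2z$ and integrating the series
of Lemma~\ref{husimi} term by term, we get
\[
I(s)=2^n(1+4s)^{-n}H\big((1+4s)^{-1}\big).
\]
The claim follows from Lemma~\ref{hilbert}.
\end{proof}

\section{\textbf{Limits of dilations}}
\label{sec:dilations}

Put $D_t=t^{\kappa-2n}M_{t^{-1}}^*$. Explicitly,
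\[
D_tu(\phi)=t^\kappa u(\phi\circ M_t)\qquad(u\in\Ss'(\Wv),\ \phi\in\Ss(\Wv)).
\]
We use the seminorms
$\|\phi\|_N=\sum_{|\alpha|\le N}\sup_w(1+|w|)^N|\partial^\alpha\phi(w)|$. The
next lemma shows that smoothing does not change the limits of $D_tu$.

\begin{lemma}\label{tauber}
Let $u\in\Ss'(\Wv)$. Suppose that, for some $c$ and $N$,
\begin{equation}\label{equicontinuous}
|D_t(u*\gamma)(\phi)|\le c\|\phi\|_N\qquad(0<t\le1,\ \phi\in\Ss(\Wv)).
\end{equation}
Then there are $c'$ and $N'$ such that, for the same $t$ and $\phi$,
\[
|D_tu(\phi)-D_t(u*\gamma)(\phi)|\le c't\,\|\phi\|_{N'} .
\]
\end{lemma}

\begin{proof}
Since $u$ is tempered and $\|\phi\circ M_t\|_N\le t^{-N}\|\phi\|_N$, we may
enlarge $c$ and $N$ so that also
\begin{equation}\label{crude}
|D_tu(\phi)|\le c\,t^{-N}\|\phi\|_N\qquad(0<t\le1).
\end{equation}
By the definition of convolution, $D_t(u*\gamma)(\phi)=D_tu(A_t\phi)$, where
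$A_t\phi(w)=\int\phi(w+ty)\gamma(y)\,dy$. As $\int\gamma=1$, we have
$\phi=A_t\phi+tB_t\phi$, with
\[
B_t\phi(w)=-\int_\Wv\int_0^1(\partial_y\phi)(w+sty)\,\gamma(y)\,ds\,dy
\]
and $\partial_y$ the derivative along $y$. The inequality
$1+|w|\le(1+|w+sty|)(1+|y|)$ shows that for each $L$ there is a constant $c_L$
such that
\begin{equation}\label{B}
\|B_t\phi\|_L\le c_L\|\phi\|_{L+1}\qquad(0<t\le1).
\end{equation}
Iterating the identity $D_tu(\phi)=D_t(u*\gamma)(\phi)+t\,D_tu(B_t\phi)$ gives
\[
D_tu(\phi)-D_t(u*\gamma)(\phi)
=\sum_{j=1}^Nt^jD_t(u*\gamma)(B_t^j\phi)+t^{N+1}D_tu(B_t^{N+1}\phi).
\]
By \eqref{equicontinuous}, \eqref{crude} and \eqref{B}, each term on the right
is bounded by a constant times $t\|\phi\|_{2N+1}$.
\end{proof}

\section{\textbf{Proof of the main theorem}}
\label{sec:proof}

For $0<t\le1$ let
\[
\nu_t=D_th=t^{\kappa-2n}h(w/t)\,dw .
\]
By Lemma~\ref{husimi} these are positive measures. By
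Proposition~\ref{gauss}, for every $s>0$,
\begin{equation}\label{laplace}
\int e^{-\pi s|w|^2}d\nu_t(w)=t^\kappa I(st^2)
\underset{t\to0+}{\longrightarrow}c_0\,s^{-\kappa/2}.
\end{equation}

\smallskip
\noindent\emph{Step 1: limit points exist.}
Since $I$ is decreasing, Proposition~\ref{gauss} also gives a constant $c$
with $I(s)\le c\,s^{-\kappa/2}$ for $0<s\le1$. Hence, for $r\ge1$,
\[
\nu_t\{|w|\le r\}\le e^\pi t^\kappa I(t^2/r^2)\le c\,e^\pi r^\kappa .
\]
Summing over dyadic shells, we find
\begin{equation}\label{bounded}
\sup_{0<t\le1}\int(1+|w|)^{-\kappa-1}d\nu_t(w)<\infty .
\end{equation}
So Lemma~\ref{tauber} applies to $u=\epsilon f$, and
\begin{equation}\label{difference}
\epsilon D_tf-\nu_t\underset{t\to0+}{\longrightarrow}0
\qquad\text{in }\Ss'(\Wv).
\end{equation}
By \eqref{bounded} and weak-$*$ compactness, every sequence tending to $0$ has
a subsequence $(t_i)$ along which the finite measures
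$(1+|w|)^{-\kappa-1}\nu_{t_i}$ converge on all continuous functions vanishing
at infinity. For $\phi\in\Ss(\Wv)$, the product $(1+|w|)^{\kappa+1}\phi$ is
such a function. Thus there is a positive tempered measure $\nu$ with
$\nu_{t_i}(\phi)\to\nu(\phi)$ for all $\phi\in\Ss(\Wv)$.

\smallskip
\noindent\emph{Step 2: there is only one limit point.}
The measure $\nu$ is $\G\G'$-invariant, by \eqref{invariance} and
\eqref{difference}. By Lemma~\ref{decay}, the density of $\nu_t$ tends to $0$
locally uniformly off $\tau^{-1}(0)$, so $\nu$ is carried by $\tau^{-1}(0)$.
According to Lemma~\ref{orbits}(a), $\nu$ is the sum of its restrictions
$\nu^{(k)}$ to the orbits $\Oo_k$. Each $\nu^{(k)}$ is zero or an orbital
integral. Put $\beta_k=\int e^{-\pi|w|^2}d\nu^{(k)}(w)$. Then \eqref{laplace}
and Lemma~\ref{homogeneous} give
\[
c_0\,s^{-\kappa_m/2}=\int e^{-\pi s|w|^2}d\nu(w)
=\sum_{k=0}^m\beta_k\,s^{-\kappa_k/2}\qquad(s>0).
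\]
The exponents are distinct by Lemma~\ref{orbits}(c). Hence $\beta_m=c_0>0$, and
$\beta_k=0$ for $k<m$. By positivity, $\nu^{(k)}=0$ for $k<m$. So $\nu$ is a
tempered orbital integral on $\Oo_m$. If we normalize $\mu_{\Oo_m}$ by
$\int e^{-\pi|w|^2}d\mu_{\Oo_m}(w)=1$, then $\nu=c_0\,\mu_{\Oo_m}$, whichever
subsequence was chosen.

\smallskip
\noindent\emph{Step 3: conclusion.}
It follows that $\nu_t(\phi)\to c_0\,\mu_{\Oo_m}(\phi)$ as $t\to0+$, for every
$\phi\in\Ss(\Wv)$. The $\nu_t$ are equicontinuous by \eqref{bounded}, and
bounded subsets of $\Ss(\Wv)$ are relatively compact, so the convergence also
holds in the strong topology. By \eqref{difference}, $D_tf\to C\mu_{\Oo_m}$ in
$\Ss'(\Wv)$, with
\begin{equation}\label{constant}
C=\epsilon\,2^{n-\kappa}\lim_{r\to1-}(1-r)^{\kappa/2}\sum_jb_jr^j\ \neq\ 0 .
\end{equation}
This proves Theorem~\ref{main}.\qed

\begin{remark}
As a check on \eqref{constant}, take $\G=\Og_1$. Then $\kappa=2n$ and
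$\mu_{\Oo_m}=dw$. The space $\Ps_\sigma$ consists of the even or of the odd
polynomials, so $b=\frac12$ and $C=\pm2^{-n-1}$. This agrees with the formula
$f=\frac12(\delta\pm2^{-n}dw)$ of \cite[section 2]{MPP25}.
\end{remark}

\appendix
\section{\textbf{Nilpotent orbits and their measures}}
\label{app}

\subsection{\textbf{Proof of Lemma \ref{orbits}}}
(a) The equation $\overline w^tFw=0$ says that the range of $w$ is isotropic.
The possible ranks of such a $w$ are $0,\dots,m$, and the rank conditions are
locally closed. Let $w_1,w_2\in\Oo_k$. After moving $w_1$ by $\G$, we may
assume that they have the same kernel. Then $w_1v\mapsto w_2v$ is a linear
bijection between isotropic subspaces. By Witt's theorem it extends to some
$g'\in\G'$, and $w_2=g'w_1$.

(b) We have $\tau'(w)F^{-1}=w\overline w^t$, the Gram matrix of the rows of
$w$. Its trace is the sum of the squared absolute values of the entries of
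$w$, so $\tau'$ is proper. Two families of vectors in $\Dc^d$ have the same
Gram matrix exactly when they differ by an element of $\G$.

(c) By (a) and (b), the $\Oo'_k$ are distinct $\G'$-orbits, and they are
semialgebraic. Let $w\in\Oo_k$ with $k\geq1$. Composing $w$ with invertible maps
that shrink one line in $(\ker w)^\perp$ and fix its orthogonal complement, we
see that $\overline{\Oo_k}$ meets $\Oo_{k-1}$. Therefore
$\Oo'_{k-1}\subseteq\overline{\Oo'_k}\setminus\Oo'_k$. For a non-empty
semialgebraic set $S$ one has $\dim(\overline S\setminus S)<\dim S$
\cite[\S2.8]{BCR}. Hence $\kappa_{k-1}<\kappa_k$.\qed

\subsection{\textbf{Proof of Lemma \ref{homogeneous}}}
Write $\mu=\mu_{\Oo_k}$. Dilations preserve $\Oo_k$ and commute with $\G\G'$.
By uniqueness of the invariant measure, $\mu(sE)=c(s)\mu(E)$ for a constant
$c(s)$ independent of $E$.

By Lemma~\ref{orbits}(b), the push-forward $\tau'_*\mu$ is a non-zero
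$\G'$-invariant Radon measure on the adjoint orbit $\Oo'_k$. It is therefore a
multiple of the Liouville measure of the Kirillov--Kostant form
\[
\Omega_y([x_1,y],[x_2,y])=\tr_{\Dc/\R}(y[x_1,x_2])
\qquad(y\in\Oo'_k,\ x_1,x_2\in\g').
\]
The dilation $y\mapsto s^2y$ preserves $\Oo'_k$ and pulls $\Omega$ back to
$s^2\Omega$. So it multiplies Liouville volumes by
$(s^2)^{\kappa_k/2}=s^{\kappa_k}$. Since $\tau'(sw)=s^2\tau'(w)$, taking for $E$
the preimage of a compact subset of $\Oo'_k$ of positive volume gives
$c(s)=s^{\kappa_k}$.\qed

\end{document}
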